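\documentclass[11pt]{article}
\usepackage[numbers]{natbib}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bs}{\mathbf s}
\newcommand{\Ex}[2][]{\operatorname{\mathbf E}_{#1}\left[#2\right]}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\rank}{rank}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\GVCGL}{GVCG-L$^*$}

\title{A Short Proof of Approximate Revenue Maximization\\ with Interdependent Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chawla, Fu and Karlin showed that a generalized VCG auction with random
admission and reserve prices earns at least $1/18$ of the optimal revenue when
values are interdependent and the feasible sets form a matroid. We give a
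shorter proof, for the same auction and under the same assumptions. Its
combinatorial part consists of one argument about a circuit and one application
of submodularity. The proof also improves the guarantee to $1/8$, which is tight
for this auction.
\end{abstract}

\section{Introduction}

A seller who wants to maximize revenue often faces buyers who are unsure what
the good is worth to them. A firm bidding on an oil lease, for example, would
revise its estimate if it saw a competitor's survey. The {\em interdependent
values} model of \citet{MW82} describes such markets:
\begin{itemize}
\item Agent $i$ privately observes a {\em signal} $s_i$. The seller knows the
  joint distribution of $\bs=(s_1,\ldots,s_n)$, which may be correlated.
\item Her {\em value} for being served is a publicly known function $v_i(\bs)$
  of the whole profile.
\end{itemize}

Optimal ex post incentive compatible auctions for this model are known under
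restrictions on the distribution \citep{RT13}. \citet{CFK14} showed that such
restrictions are unnecessary if one is content with a constant fraction of the
optimum. Their auction, {\em randomized \GVCGL}, admits a random set of agents,
selects the best feasible set among them, and offers each selected agent an
optimal price given the signals of everyone else. Their main theorem
\citep[Theorem~4.5, which implies their Theorem~1.1]{CFK14} is that this is an
$18$-approximation in every matroid environment.

\vspace{0.1in}
\parbox{0.92\textwidth}{We give a short proof of this theorem, and the proof
determines the exact approximation ratio of the auction.}\par
\vspace{0.1in}

\begin{theorem}
\label{thm:main}
Suppose that the feasible sets form a matroid and that the valuations satisfy
assumptions (A.1)--(A.3) of Section~\ref{sec:prelim}. For every signal
distribution, randomized \GVCGL\ is ex post incentive compatible, is ex post
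individually rational, and earns at least $1/8$ of the optimal revenue. The
constant $1/8$ cannot be increased for this auction.
\end{theorem}

\subsection{The Matroid Argument}

We keep the plan of \citet{CFK14}, which starts from the lookahead analysis of
\citet{R01}. Let $W$ be the efficient set of winners. Optimal reserve prices
recover whatever an optimal auction collects from $W$, so what remains is to pay
for the best feasible set outside $W$. The value of an outsider has two parts.
The first is what she would value the service at with the lowest possible signal
of her own, and she pays at least this much if random admission lets her win.
The second part is charged to the VCG thresholds of $W$.

Almost all of the work in \citet{CFK14} goes into two lemmas that carry out this
plan, and we replace both.
\begin{itemize}
\item To charge the thresholds, they match outsiders to members of $W$ using
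  Hall's theorem, and verify Hall's condition by an induction on ranks. We need
  no matching. We show that for each price level, the winners with low
  thresholds and the outsiders with high second parts together contain no
  circuit (Lemma~\ref{lem:threshold}).
\item To show that enough outsiders win, they couple the sampling with a sequence
  of strong basis exchanges, maintaining two bases under five invariants. We
  pair each subset of $W$ with its complement and apply submodularity once
  (Lemma~\ref{lem:pair}).
\end{itemize}
Both of their lemmas also need a padding step for sets that are not of full
rank, and ours do not. Part of the gain in the constant is only bookkeeping:
treating the two branches of the auction separately would turn their $18$ into
$10$. We reach $8$ by tossing the admission coins of $W$ before those of the
outsiders.

\subsection{Other Related Work}

\paragraph{Revenue with interdependent values.}
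The auction \GVCGL\ without random admission is due to \citet{Li13}, who analyzed
it under a monotone hazard rate condition. \citet{EFFG18} adapted the ideas of
\citet{CFK14} to approximately single-crossing valuations, and \citet{EFFGK19}
removed single crossing for valuations that are submodular over signals. These
two revenue results concern a single item and different auctions. We know of no
other proof of the matroid theorem.

\paragraph{Sources of the ingredients.}
Lemmas~\ref{lem:ic} and~\ref{lem:opt}, inequality~\eqref{eq:drop}, and the
observation that an agent who lowers her signal overtakes nobody all appear in
\citet{CFK14}, with incentive compatibility going back to \citet{Li13}. We
reprove them. Our circuit argument is a distillation of the rank count inside
their use of Hall's theorem. For private values, Lemma~\ref{lem:threshold} is the
familiar comparison of VCG payments with a disjoint independent set
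\citep[cf.][]{Talwar03}, and circuits are a standard way to describe those
payments \citep[e.g.,][]{PST12}. Pairing a set with its complement is a standard
device, and Lemma~\ref{lem:pair} is a pointwise form, for probability $1/2$, of
the sampling inequality of \citet{FMV11}. The part of a value that is due to the
agent's own signal is also central to recent work of \citet{Feldman26} on
welfare.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Signals and valuations.}
Let $N=\{1,\ldots,n\}$ be the set of agents. As in the analysis of
\citet{CFK14}, values are nonnegative and each agent's lowest signal is $0$. We
write $(x,\bs_{-i})$ for $\bs$ with $s_i$ replaced by $x$. The assumptions are:
\begin{itemize}
\item[(A.1)] Each $v_i$ is nondecreasing in all signals and strictly increasing
  in $s_i$.
\item[(A.2)] ({\em Single crossing.}) If $j\ne i$, $x<s_i$ and
  $v_i(x,\bs_{-i})\ge v_j(x,\bs_{-i})$, then $v_i(\bs)>v_j(\bs)$.
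\item[(A.3)] If $j\ne i$ and $x\le s_i$, then $v_j(\bs)-v_j(x,\bs_{-i})$ is
  nonincreasing in $s_j$.
\end{itemize}
\citet{CFK14} state (A.3) as the requirement that $\partial v_j/\partial s_i$ be
nonincreasing in $s_j$, which implies the form above. All additively separable
valuations satisfy it. Call $b_j=v_j(0,\bs_{-j})$ the {\em base value} of agent
$j$. By (A.3), the difference $v_j(\bs)-v_j(x,\bs_{-i})$ is largest when $s_j=0$,
where it is at most $b_j$. Hence
\begin{equation}
\label{eq:drop}
v_j(x,\bs_{-i})\ \ge\ v_j(\bs)-b_j\qquad\text{for all } j\ne i \text{ and } x\le s_i .
\end{equation}
For $Y\subseteq N$, we write $v(Y)=\sum_{j\in Y}v_j(\bs)$ and
$b(Y)=\sum_{j\in Y}b_j$.

\paragraph{Matroids and the greedy algorithm.}
The sets of agents that can be served together are the independent sets of a
matroid on $N$. A {\em circuit} is a minimal dependent set. At a profile $\bs$,
order the agents by decreasing value, breaking ties by index. Let $W_Z=W_Z(\bs)$
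be the set that the greedy algorithm selects from $Z\subseteq N$ in this order.
We use two textbook facts \citep[see][]{S03}.
\begin{itemize}
\item[(G.1)] An agent $i\in Z$ is in $W_Z$ if and only if she is not the last
  member of any circuit contained in $Z$. In particular, $W_Z\cap Y\subseteq W_Y$
  whenever $Y\subseteq Z$.
\item[(G.2)] $W_Z$ is a basis of $Z$ of maximum value, and
  $v(W_Z)=\int_0^\infty\rank\{j\in Z: v_j(\bs)\ge\lambda\}\,d\lambda$. Since rank
  is submodular, so is the function $Z\mapsto v(W_Z)$.
\end{itemize}
By (A.2), {\em every agent who is ahead of $i$ stays ahead of $i$ when $s_i$ is
lowered.} So by (G.1), a member of $W_Z$ remains in $W_Z$ when she raises her
signal.

\paragraph{Auctions and revenue.}
An auction is {\em ex post incentive compatible} (IC) if, at every profile,
reporting truthfully maximizes each agent's utility (value received minus
payment) when the others report truthfully. It is {\em ex post individually
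rational} (IR) if this utility is nonnegative. We write $\OPT$ for the supremum
of the expected revenue over all such auctions, randomized ones included. The
only result we need from auction theory concerns one buyer with a random value
$V\ge0$: no IC and IR mechanism earns more in expectation than
$\sup_r r\Pr[V\ge r]$, the revenue of the best posted price
\citep{M81,RZ83}; see \citet{HN17} for arbitrary distributions.

\paragraph{Generalized VCG with conditional monopoly reserves.}
The {\em threshold} of agent $i$ in $Z$ is
\[
t_i^Z=\inf\{v_i(x,\bs_{-i}) : i\in W_Z(x,\bs_{-i})\}.
\]
It does not depend on $s_i$, and $b_i\le t_i^Z\le v_i(\bs)$ for all $i\in W_Z$.
Let $\pi(Z)=\sum_{i\in W_Z}t_i^Z$ be the revenue of generalized VCG on $Z$
without reserves. Note that $\pi(Z)\ge b(W_Z)$.

\begin{definition}[\GVCGL\ on $Z$]
All $n$ agents report signals. Each $i\in W_Z$ is quoted the price $r\ge t_i^Z$
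that maximizes $r\cdot\Pr[v_i\ge r\mid \bs_{-i},\ i\in W_Z]$. She is served, and
pays $r$, if her value at the reported signals is at least $r$. Nobody else is
served or charged. We denote the expected revenue by $\Rev(Z)$.\footnote{Like
\citet{CFK14}, we take the maximum to be attained, as it is when values have
finite mean. If the conditioning event has probability zero, set $r=t_i^Z$.}
\end{definition}

Requiring $r\ge t_i^Z$ loses nothing, because a member of $W_Z$ always accepts
the price $t_i^Z$.

\begin{lemma}
\label{lem:ic}
For each fixed $Z$, \GVCGL\ on $Z$ is ex post IC and IR, and
$\Rev(Z)\ge\Ex[\bs]{\pi(Z)}$.
\end{lemma}

\begin{proof}
An agent who cannot enter $W_Z$ has utility $0$ whatever she reports. Any other
agent $i$ faces a price $r$ that does not depend on her report, so her utility is
at most $\max\{0,v_i(\bs)-r\}$. Truthful reporting attains this bound: if
$v_i(\bs)>r\ge t_i^Z$, then some signal below $s_i$ puts her in $W_Z$, and hence
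so does $s_i$. Finally, the optimal prices earn at least as much in expectation
as the prices $t_i^Z$.
\end{proof}

\section{General interdependent values}
\label{sec:general}

Given a profile $\bs$, let $W=W_N$ be the efficient set, $L=N\setminus W$ the set
of outsiders, and $W'=W_L$ the best feasible set of outsiders. We begin with the
lookahead bound.

\begin{lemma}
\label{lem:opt}
$\OPT\le\Rev(N)+\Ex[\bs]{v(W')}$.
\end{lemma}

\begin{proof}
Take any ex post IC and IR auction. The outsiders it serves form a feasible
subset of $L$, so by IR it collects at most $v(W')$ from $L$. Now fix an agent
$i$, and condition on $\bs_{-i}$ and on $i\in W$. By (A.1) her signal is
determined by her value, so she faces an IC and IR mechanism for one buyer. Her
expected payment is therefore at most that under the best posted price, which is
what \GVCGL\ on $N$ collects from her under the same conditioning. Take
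expectations and sum over $i$.
\end{proof}

\subsection{Matroid setting}

Here is the auction of \citet[Section~4.2]{CFK14}.

\vspace{0.1in}
\noindent\framebox[\textwidth][c]{\parbox{0.92\textwidth}{
\vspace{0.05in}
{\bf Randomized \GVCGL.} Toss a fair coin.
\begin{enumerate}
\item On heads, run \GVCGL\ on $N$.
\item On tails, run \GVCGL\ on a set $Z$ that contains each agent independently
  with probability $1/2$.
\end{enumerate}}}
\vspace{0.1in}

Its expected revenue is $\frac12\Rev(N)+\frac12\Ex[Z]{\Rev(Z)}$. The analysis
rests on two lemmas, both of which hold at every profile $\bs$. For
$A\subseteq W$, let
\[
J_A=W_{A\cup L}\setminus W
\]
be the outsiders who win when the agents of $W\setminus A$ are removed and
everyone else stays.

\begin{lemma}
\label{lem:threshold}
Every independent set $J\subseteq L$ satisfies $v(J)\le b(J)+\pi(N)$.
\end{lemma}

\begin{lemma}
\label{lem:pair}
Every $A\subseteq W$ satisfies $v(J_A)+v(J_{W\setminus A})\ge v(W')$.
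\end{lemma}

We first deduce the main theorem, leaving tightness to Section~\ref{sec:tight}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The coins do not depend on the reports, so IC and IR follow from
Lemma~\ref{lem:ic}.

Fix $\bs$, draw $Z$ as in step~2, and put $A=Z\cap W$ and $J=J_A$. The set
$J\subseteq L$ is determined by the coins of $W$, so given $J$, each of its
members is in $Z$ with probability $1/2$. Since $Z\subseteq A\cup L$, fact (G.1)
gives $J\cap Z\subseteq W_Z$. Thus
\[
\Ex[Z]{b(J)}=2\Ex[Z]{b(J\cap Z)}\le 2\Ex[Z]{\pi(Z)}.
\]
The sets $A$ and $W\setminus A$ have the same distribution. Applying
Lemma~\ref{lem:pair} and then Lemma~\ref{lem:threshold},
\[
v(W')\ \le\ 2\Ex[Z]{v(J)}\ \le\ 2\pi(N)+2\Ex[Z]{b(J)}\ \le\ 2\pi(N)+4\Ex[Z]{\pi(Z)}.
\]
Now average over $\bs$ and use Lemmas~\ref{lem:opt} and~\ref{lem:ic}:
\begin{equation}
\label{eq:final}
\OPT\ \le\ 3\Rev(N)+4\Ex[Z]{\Rev(Z)}.
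\end{equation}
The right side is at most $8$ times the revenue of the auction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
Write $t_i=t_i^N$. Fix $\lambda>0$. We claim that the set
\[
X=\{i\in W: t_i<\lambda\}\ \cup\ \{j\in J: v_j(\bs)-b_j\ge\lambda\}
\]
is independent. Suppose that it contains a circuit $C$. As $J$ is independent,
$C$ meets $W$. Let $i$ be the last member of $C\cap W$ in the order at $\bs$.
Since $t_i<\lambda$, we can lower her signal to some $x\le s_i$ at which she
still wins and has value below $\lambda$. At the profile $(x,\bs_{-i})$, the
other members of $C\cap W$ are still ahead of her by single crossing. The members
of $C\cap J$ are ahead of her too, since by~\eqref{eq:drop} their values are at
least $\lambda$. So $i$ wins while being last on $C$, contradicting (G.1).

As $W$ is a basis, the claim gives $|X|\le|W|$, that is,
\[
|\{j\in J: v_j(\bs)-b_j\ge\lambda\}|\ \le\ |\{i\in W: t_i\ge\lambda\}|.
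\]
Integrating over $\lambda>0$ gives $v(J)-b(J)\le\sum_{i\in W}t_i=\pi(N)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Let $B=W\setminus A$. By (G.1), $W_{A\cup L}=A\cup J_A$ and
$W_{B\cup L}=B\cup J_B$. The sets $A\cup L$ and $B\cup L$ have union $N$ and
intersection $L$, so submodularity (G.2) gives
\[
v(A)+v(J_A)+v(B)+v(J_B)\ \ge\ v(W)+v(W').
\]
Subtract $v(A)+v(B)=v(W)$ from both sides.
\end{proof}

\subsection{Tightness}
\label{sec:tight}

We adapt the example that \citet{CFK14} use to motivate random admission. There
is one item and there are two agents, with $v_1=s_1$ and $v_2=s_1/2+s_2$. These
valuations satisfy (A.1)--(A.3). Let $s_2=0$ with probability one, and let
$s_1\in[1,h]$ satisfy $\Pr[s_1\ge x]=1/x$ for $1\le x\le h$. Always selling to
agent~2 at price $s_1/2$ is IC and IR, and earns $m=(1+\ln h)/2$.

Randomized \GVCGL\ earns at most $1$ from agent~1, because her price does not
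depend on $s_1$. It serves agent~2 only if she is the only agent admitted, which
has probability $1/8$. Its revenue is thus at most $1+m/8$, and letting
$h\to\infty$ completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions and discussion}

The guarantee for randomized \GVCGL\ comes down to two inequalities that hold
profile by profile. We close with two directions that they suggest.

\begin{itemize}
\item {\em Other admission rules.} By~\eqref{eq:final}, a coin that shows heads
  with probability $3/7$ gives a $7$-approximation. For a single item, a
  different rule gives $4.5$ (Appendix~\ref{app}). Is $4.5$ achievable for all
  matroids?
\item {\em Weaker assumptions.} Assumption (A.3) enters only
  through~\eqref{eq:drop}, so the theorem holds for all valuations that satisfy
  (A.1), (A.2) and that inequality. Single crossing enters both the incentive
  argument and the circuit argument. Does an approximate form of it suffice for
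  matroids?
\end{itemize}

\appendix

\section{Private Values and a Single Item}
\label{app}

\citet{CFK14} prove better ratios in two special cases. Theorem~\ref{thm:main}
does not rely on them, but both follow from the lemmas above. Taking $J=W'$ in
Lemma~\ref{lem:threshold} and using Lemmas~\ref{lem:opt} and~\ref{lem:ic} gives
\begin{equation}
\label{eq:special}
\OPT\ \le\ 2\Rev(N)+\Ex[\bs]{b(W')}.
\end{equation}

\begin{corollary}[\citealp{CFK14}]
For correlated private values ($v_i=s_i$) in a matroid environment, \GVCGL\ on
$N$ is a $2$-approximation.
\end{corollary}

\begin{proof}
All base values in~\eqref{eq:special} are zero.
\end{proof}

\begin{corollary}[\citealp{CFK14}]
For a single item under (A.1)--(A.3), \GVCGL\ on a set $Z$ that contains each
agent independently with probability $2/3$ is a $4.5$-approximation.
\end{corollary}

\begin{proof}
We follow their case analysis. With one agent the auction earns $\frac23\OPT$,
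so let $n\ge2$. Fix $i$ and $\bs_{-i}$. For each rival, the signals at which $i$
is ahead of that rival form an upward closed set. These sets are nested, so there
is a rival $k$ such that $i\in W$ exactly when $i$ is ahead of $k$.

With probability $4/9$, both $i$ and $k$ are in $Z$, and $i$ pays what she would
pay in the run on $N$. With probability $2/9$, we have $i\in Z$ and $k\notin Z$.
In that case $i\in W'$ implies $i\in W_Z$, because $k$ is then the only agent
ahead of her. So her expected payment is at least
$b_i\Pr[i\in W'\mid\bs_{-i}]$. Averaging over $\bs_{-i}$ and summing over $i$,
the revenue is at least $\frac49\Rev(N)+\frac29\Ex[\bs]{b(W')}$, which is at
least $\frac29\OPT$ by~\eqref{eq:special}.
\end{proof}

\end{document}
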